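\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\ii}{{\rm i}}
\newcommand{\p}{\partial}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\nl}{\smallskip\noindent}
\newcommand{\giu}{\medskip\noindent}
\newcommand{\Giu}{\bigskip\noindent}
\newcommand{\qed}{\hfill$\square$}

\title{On the measure of chaos near linear flows on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\dot x=\omega+\e f(x,\omega)$ be a sufficiently smooth family of flows on the $n$--torus, parametrized by the frequency $\omega\in\R^n$. For every $f$, and for $\omega$ outside a set of measure $O(\e^2)$, all motions are asymptotically quasi--periodic with $n$ or $n-1$ frequencies. Hence the Ruelle--Takens scenario has probability $O(\e^2)$, where classical KAM theory gives $O(\e)$. For $n\ge3$ the exponent $2$ is optimal for positive topological entropy. Entropy of order $\e$ has probability $O(\e^3)$.
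\end{abstract}

\section{Introduction and results}

A linear flow on $\T^n=\R^n/2\pi\Z^n$ is the basic model of a dissipative system oscillating with $n$ independent frequencies. Two classical theorems describe its small perturbations
\begin{equation}\label{X}
\dot x=\omega+\e f(x,\omega)\,,\qquad x\in\T^n,\quad \omega\in\R^n,
\end{equation}
and they point in opposite directions. By Ruelle, Takens and Newhouse \cite{RT,NRT}, strange attractors occur arbitrarily close to any linear flow, in the $C^2$ topology if $n=3$ and in the $C^\infty$ topology if $n\ge4$. By Arnold \cite{A} and Moser \cite{M}, for most $\omega$ the flow \eqref{X} is still conjugate to a linear one. The frequencies left out by KAM theory have measure $O(\e)$; compare \cite{P,BHS}.

\nl
The order $\e$ cannot be improved if one insists on a conjugacy. Take $\dot x_1=\omega_1+\e\sin x_1$ and $\dot x_j=\omega_j$ for $j\ge2$. In the slab $|\omega_1|<\e$ this flow has an attracting and a repelling torus of dimension $n-1$, so it is not conjugate to a linear flow. But it is not chaotic either: one phase has locked and the others keep rotating.

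\nl
The problem, then, is to find how frequent chaos really is. Grebogi, Ott and Yorke \cite{GOY} addressed it numerically. They found that for weak nonlinearity $n$--frequency motions are the most common, that $(n-1)$--frequency attractors come next, and that chaos is rare. More recent experiments are in \cite{YK,SM}. Much is known about single resonances and their bifurcations (see \cite{G,BGKM,BHS}). However, resonances are dense, and as far as we know no general bound better than $O(\e)$ has been proved for the total measure of the chaotic frequencies.

\nl
{\sl We show that this measure is $O(\e^2)$ for every perturbation, and that no larger exponent is valid in general.}

\Giu
{\bf Regular flows and widths of resonances}

\nl
For integer vectors $|k|=\sum|k_j|$, while $\|\cdot\|$ is the Euclidean norm. The $C^r$ norm is the largest sup--norm of the partial derivatives of order $\le r$ of the components. A vector $\rho\in\R^d$ is Diophantine if $|l\cdot\rho|\ge\gamma|l|^{-\tau}$ for some $\gamma,\tau>0$ and all $l\in\Z^d\setminus\{0\}$.

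\nl
A flow on a torus is {\sl linearizable} if it is $C^1$--conjugate to a linear flow with Diophantine frequency. A flow on $\T^n$ is {\sl locked} if it has finitely many disjoint invariant $C^1$ tori of dimension $n-1$, half of them attracting and half repelling, such that:
\begin{itemize}
\item the flow on each of them is linearizable;
\item every other orbit approaches exponentially an orbit on an attracting torus as $t\to+\infty$, and an orbit on a repelling torus as $t\to-\infty$.
\end{itemize}
In both cases all ergodic measures are quasi--periodic, and the topological entropy $h_{\rm top}$ is zero.

\nl
Let $\Z^n_*$ be the set of primitive integer vectors whose first nonzero component is positive, and let $f_l(\omega)$ be the Fourier coefficients of $f$. For $k\in\Z^n_*$ put
$$
F_k(\xi,\omega):=\sum_{j\in\Z}f_{jk}(\omega)e^{\ii j\xi}\,,\qquad
W_k(\omega):=\max_\xi k\cdot F_k-\min_\xi k\cdot F_k\,.
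$$

\Giu
{\bf Theorem}\\
{\sl Let $n\ge2$ and let $B\subset\R^n$ be an open ball. There exist $r=r(n)$ and $C=C(n,B)$ with the following properties.

\nl
{\bf (a)} If $\|f\|_{C^r(\T^n\times\R^n)}\le1$ and $0<\e\le1$, then $B$ is the disjoint union of Borel sets $\mathcal T_\e$, $\mathcal L_\e$, $\mathcal E_\e$ such that \eqref{X} is linearizable for $\omega\in\mathcal T_\e$, it is locked for $\omega\in\mathcal L_\e$, and
$$\meas\mathcal E_\e\le C\e^2\,.$$

\nl
{\bf (b)} For fixed $f$ as in {\rm (a)}, as $\e\to0$,
$$
\meas\mathcal L_\e=\e\sum_{k\in\Z^n_*}\frac1{\|k\|}\int_{B\cap k^\perp}W_k(\omega')\,d\omega'+o(\e)\,.
$$

\nl
{\bf (c)} If $n\ge3$, there are a trigonometric polynomial $f(x)$ and $c>0$ such that, for all small $\e$, one has $h_{\rm top}>0$ on a subset of $B$ of measure at least $c\,\e^2$.

\nl
{\bf (d)} If $f$ is $C^\infty$ and $h>0$, the set of $\omega\in B$ with $h_{\rm top}\ge h\e$ has measure $O(\e^3)$. If $n\ge4$, this order is attained, for suitable $f$ and $h$, by flows with a strange attractor.}

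\Giu
{\bf Comments and remarks}

\begin{itemize}
\item[(i)] No genericity is assumed. The bound in (a) is uniform in $f$, so $f$ may also depend on $\e$. Parts (a) and (b) prove the ordering observed in \cite{GOY}: $n$ frequencies have probability $1-O(\e)$, $n-1$ frequencies have probability of order $\e$ (when the sum in (b) is not zero), and all other behaviours together have probability $O(\e^2)$.

\item[(ii)] Finite smoothness matters in applications. Consider weakly coupled oscillators $\dot z_j=\omega_jZ_j(z_j)+\e V_j(z,\omega)$, with smooth data and $\overline B\subset(0,\infty)^n$, where each $Z_j$ has an attracting hyperbolic cycle of period $2\pi$. The product of the cycles persists as an attracting torus, which in general is only finitely smooth, though of any prescribed class for small $\e$ \cite{F}. The flow on it has the form \eqref{X}, so (a) applies.

\item[(iii)] Part (a) also covers the maps $x\mapsto x+\alpha+\e f(x,\alpha)$ of $\T^{n-1}$ studied in \cite{GOY,SM}. For small $\e$ such a map is a return map of a flow \eqref{X} with $\omega=(\alpha,2\pi)$, and a constant rescaling of time supplies the missing parameter. By Fubini's theorem, that flow is linearizable or locked for all $\alpha\in[0,2\pi]^{n-1}$ outside a set of measure $O(\e^2)$.

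\item[(iv)] A volume--preserving flow cannot be locked. Thus, if ${\rm div}_xf=0$, the flow is linearizable for all $\omega\in B$ outside a set of measure $O(\e^2)$.

\item[(v)] In Steps 1 and 2 below we discard double resonances and reduce simple ones to a system with a single angle. This technique, together with the projections $F_k$, is used by Biasco and Chierchia \cite{BC1,BC2} to estimate the measure of Lagrangian tori of generic analytic mechanical systems, up to logarithms, as conjectured in \cite{AKN}. Here the Fourier cut--off depends on the distance from double resonances, and this avoids logarithmic losses. Lemmas 1--3 are versions of classical results on averaging, on KAM theory \cite{A,M,P} and on invariant manifolds \cite{F}. We prove them because we need bounds that are uniform for large frequencies.

\item[(vi)] Two questions are left open. The flows in (c) preserve volume, so their horseshoes are not attractors: can strange attractors occupy a measure of order $\e^2$? And does positive entropy have measure $O(\e^3)$ for {\sl typical} $f$?
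\end{itemize}

\section{Proof of the Theorem}

We prove {\bf part (a)} in six steps. Put $R:=1/\e$ and $w:=R\omega$. After rescaling time the vector field is
$$X=w+f(x,\e w)\,,\qquad w\in RB\,,$$
and we must exclude a set of $w$ of measure $O(R^{n-2})$.

\nl
We use the integers
$$
\sigma:=3n+16\,,\quad s:=12\sigma\,,\quad M:=N(3s+5\sigma+1)\,,\quad r:=s+4+5nM\,,
$$
where $N=N(n)\ge10$ is specified in Step 4. The letter $C$ denotes constants depending only on $n$ and $B$. A large power of two $\G_0$ is chosen last. We may assume $R\ge\G_0$, since otherwise (a) is trivial.

\giu
{\sl Step 1. Counting resonant cubes}

\nl
Consider the closed unit cubes $Q$, with centres $w_Q\in\Z^n$, that meet $RB$. Let $\G$ run over the powers of two in $[\G_0,R]$, and put $K=K(\G):=\G^{1/(4n)}$. We call $Q$ {\sl $\G$--simple} if the integer vectors $l$ with
\begin{equation}\label{res}
0<|l|\le K\,,\qquad |l\cdot w_Q|\le\G
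\end{equation}
are all parallel. We discard the cubes that are not $\G_0$--simple. The {\sl level} of any other cube is the largest $\G$ for which it is $\G$--simple. At that level, the vectors \eqref{res} are multiples of one vector $k=k(Q)\in\Z^n_*$ with $|k|\le K$ (take $k=e_1$ if there are none). Hence
\begin{equation}\label{div}
|l\cdot w|\ge\G/2\qquad\text{for } w\in Q\,,\quad |l|\le K\,,\quad l\notin\Z k\,.
\end{equation}
We call $Q$ {\sl central} if $|k\cdot w_Q|\le4|k|$.

\nl
Two independent integer vectors $l,l'$ span a parallelogram of area at least $1$. So the set $\{|l\cdot w|\le t,\ |l'\cdot w|\le t'\}$ meets the union of our cubes in measure at most $Ctt'R^{n-2}$. This gives two counts.

\nl
(C1) At most $CK^{2n}\G^2R^{n-2}=C\G^{5/2}R^{n-2}$ cubes fail to be $\G$--simple. The same bound holds for the number of cubes of level $\G$. Indeed, these are not $2\G$--simple if $\G\le R/2$, while for $\G>R/2$ there are only $CR^n\le C\G^2R^{n-2}$ cubes in all.

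\nl
(C2) For given $k$, at most $CR^{n-1}$ central cubes have $k(Q)=k$. If $\G\le R/2$, at most $C|k|K^n\G R^{n-2}=C|k|\G^{5/4}R^{n-2}$ of them have level $\G$. Indeed, one of the two independent vectors that violate $2\G$--simplicity is independent of $k$.

\giu
{\sl Step 2. Reduction to one angle}

\nl
Fix a cube $Q$ of level $\G$. Let $k=k(Q)$ and $\mu:=\e+\G^{-2}$, so that $\mu\le2/\G$.

\giu
{\bf Lemma 1.} {\sl For $w\in Q$, a $C^1$ diffeomorphism of $\T^n$ transforms $X$ into
$$
w+g(k\cdot x,w)+P(x,w)\,,\qquad \|P\|_{C^{s+4}(\T^n\times Q)}\le C\G^{-M},
$$
where $\|g\|_{C^{s+4}(\T\times Q)}\le C$ and
\begin{equation}\label{g}
\|g-F_k(\cdot,\e w)\|\le \frac C\G\,,\qquad \|\p_wg\|\le C\mu\,,\qquad
\|\p_\xi^2g\|+\osc_\xi g\le \frac{C}{|k|^{n+2}}\,.
\end{equation}}

\nl
{\sl Proof.} We construct conjugate fields $w+G_j+P_j$, for $0\le j\le M$, where $G_j$ has only Fourier modes in $\Z k$. With $r_j:=r-5nj$, they will satisfy
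$$\|G_j\|_{C^{r_j}}\le C\,,\qquad \|P_j\|_{C^{r_j}}\le C\G^{-j}$$
on $\T^n\times Q$. Start from $G_0=0$ and $P_0=f(x,\e w)$.

Write $P_j=P_j^{\rm res}+P_j^{\rm low}+P_j^{\rm high}$. The three terms contain the modes in $\Z k$, the other modes with $|l|\le K$, and the rest. The first term is an average over a subtorus, so its norm is at most that of $P_j$. Put
$$
u:=\sum_{|l|\le K,\ l\notin\Z k}\frac{(P_j)_l}{\ii\, l\cdot w}\,e^{\ii l\cdot x}\,,\qquad \Phi:={\rm id}+u\,.
$$
Then $Du\,w=P_j^{\rm low}$, where $D$ differentiates in $x$. By \eqref{div}, all $w$--derivatives of $1/(l\cdot w)$ that occur are $O(1/\G)$. Since $K^{-4n}=1/\G$, the decay of Fourier coefficients gives
$$
\|u\|_{C^{r_j-n-1}}+\|P_j^{\rm high}\|_{C^{r_j-5n}}\le C\G^{-1}\|P_j\|_{C^{r_j}}\,.
$$
The pull--back by $\Phi$ is $w+G_{j+1}+P_{j+1}$, with $G_{j+1}=G_j+P_j^{\rm res}$ and
$$
(I+Du)P_{j+1}=(G_j+P_j)\circ\Phi-(G_j+P_j)+P_j^{\rm high}-Du\,G_{j+1}\,.
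$$
This closes the induction. Set $P:=P_M$ and $g(k\cdot x,w):=G_M=\sum_{j<M}P_j^{\rm res}$. The first bound in \eqref{g} follows.

We have $\p_wP_0=O(\e)$. In the first step $\p_wu$ and $\p_wDu$ are $O(\e\G^{-1}+\G^{-2})$, so the last displayed formula gives $\p_wP_1=O(\mu)$. The terms with $j\ge2$ are $O(\G^{-2})$ in $C^1$. This proves the second bound.

Finally, $\p_{x_i}^jG_M=k_i^j\,\p_\xi^jg$, and $|k_i|\ge|k|/n$ for some $i$. Thus $g$ is bounded in $C^{s+4}$ and $\|\p_\xi^{n+2}g\|\le C|k|^{-n-2}$. By periodicity the third bound follows. \qed

\giu
Set
$$Y(\xi,w):=w+g(\xi,w)\,,\qquad a(\xi,w):=k\cdot Y(\xi,w)\,.$$
If $P$ is neglected, the angle $\xi=k\cdot x$ obeys $\dot\xi=a(\xi,w)$. The components of $g$ are bounded by $2$, so $|a|\ge1$ when $Q$ is not central. With $e:=k/\|k\|$, \eqref{g} gives
\begin{equation}\label{mono}
\p_ea\ge\|k\|/2\,,\qquad |a_\xi|+|a_{\xi\xi}|\le C\,,
\end{equation}
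where $\p_v$ denotes the $w$--derivative in the direction $v$.

\giu
{\bf Proposition.} {\sl There is a Borel set $E_Q\subset Q$ such that, for $w\in Q\setminus E_Q$, the flow of $X$ is locked if $a(\cdot,w)$ has a zero and is linearizable otherwise. Moreover
$$\meas E_Q\le C\G^{-3}+C\mu|k|^{-n-2},$$
and the second term can be omitted if $Q$ is not central.}

\giu
The Proposition implies (a). Indeed, by (C1) the discarded cubes have volume $O(R^{n-2})$. By (C1) and (C2), and since $\mu\le C\e$ when $\G>R/2$,
$$
\sum_Q\meas E_Q\le CR^{n-2}\sum_\G\G^{-1/2}
+C\sum_{k}|k|^{-n-2}\Big(\e R^{n-1}+|k|R^{n-2}\sum_\G\G^{-3/4}\Big).
$$
As $\G$ runs over powers of two, this is $O(R^{n-2})$. The remaining steps prove the Proposition.

\giu
{\sl Step 3. Two persistence lemmas}

\giu
{\bf Lemma 2.} {\sl Let $1\le d\le n$, let $L\ge L_0(n)$, and let $q\subset\R^n$ be a cube of side $L^{-3}$. Let $\Omega\in C^2(q,\R^d)$ have first and second derivatives bounded by $L$. Suppose that, at some $w_0\in q$, the matrix $\p_w\Omega(w_0)$ has a right inverse of norm at most $L$. If $\|P\|_{C^s(\T^d\times q)}\le L^{-5\sigma}$, then $\Omega(w)+P(\cdot,w)$ is linearizable for all $w\in q$ outside a Borel set of measure at most $L^{-1}\meas q$.}

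\nl
{\sl Proof.} Let $|u|_m$ be the largest sup--norm of the derivatives of total order $\le m$ and of order $\le1$ in $w$. Put
$$K_j:=L^{(3/2)^j},\qquad \gamma_j:=K_j^{-n-6}.$$
Let $S_j$ be the Fourier truncation to $|l|\le K_j$, and let a bar denote the average in $x$. Let $\chi$ be smooth and even, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $(-1,1)$. Starting from $\Omega_0=\Omega$ and $P_0=P$, define on all of $q$
\begin{align*}
&u_j:=\sum_{0<|l|\le K_j}\frac{\chi(l\cdot\Omega_j/\gamma_j)}{\ii\,l\cdot\Omega_j}(P_j)_l\,e^{\ii l\cdot x},\qquad
\Phi_j:={\rm id}+u_j\,,\qquad \Omega_{j+1}:=\Omega_j+\bar P_j\,,\\
&P_{j+1}:=(I+Du_j)^{-1}\big[P_j\circ\Phi_j-S_jP_j-Du_j\,\bar P_j\big]\,.
\end{align*}
The map $\Phi_j$ pulls $\Omega_j+P_j$ back to $\Omega_{j+1}+P_{j+1}$ whenever
\begin{equation}\label{nr}
|l\cdot\Omega_j(w)|\ge\gamma_j\qquad\text{for }0<|l|\le K_j\,.
\end{equation}

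We claim that $|P_j|_2\le K_j^{-5\sigma}$ and $|P_j|_s\le K_j^{3\sigma}$. Assume this up to $j$. Then $\|\p_w\Omega_j\|\le CL$, so the multipliers in $u_j$ are $O(K_j^{n+6})$ and their $w$--derivatives are $O(K_j^{2n+14})$. Therefore
$$
|u_j|_{m+1}+|S_jP_j|_{m+1}\le K_j^\sigma|P_j|_m\quad(m=2,s)\,,\qquad
|P_j-S_jP_j|_2\le CK_j^{n+2-s}|P_j|_s\,.
$$
In particular $|u_j|_3\le K_j^{-4\sigma}$. Write
$$P_j\circ\Phi_j-S_jP_j=\big((S_jP_j)\circ\Phi_j-S_jP_j\big)+(P_j-S_jP_j)\circ\Phi_j\,.$$
The usual interpolation inequalities for products and compositions give
$$
|P_{j+1}|_2\le C\big(K_j^{2\sigma}|P_j|_2^2+K_j^{n+2-s}|P_j|_s\big)\le CK_j^{-8\sigma},\qquad
|P_{j+1}|_s\le CK_j^{\sigma}|P_j|_s\le CK_j^{4\sigma}.
$$
For large $L$ this proves the claim.

If \eqref{nr} holds for all $j$, then $\Phi_0\circ\dots\circ\Phi_j$ converges in $C^1$ to a conjugacy with the constant field $\Omega_\infty=\lim\Omega_j$. This vector is Diophantine, since $|l\cdot\Omega_\infty|\ge\gamma_j/2$ for $0<|l|\le K_j$.

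It remains to estimate the set where \eqref{nr} fails. For $l\ne0$ there is a unit vector $v$ with $\p_v(l\cdot\Omega)(w_0)\ge\|l\|/L$. On $q$ we have $\|\p_w\Omega_j-\p_w\Omega(w_0)\|\le CL^{-2}$, so $\p_v(l\cdot\Omega_j)\ge1/(2L)$ throughout $q$. Hence $\{|l\cdot\Omega_j|<\gamma_j\}$ has measure at most $C\gamma_jL^4\meas q$. Summing over $l$ and $j$ gives $CL^{-2}\meas q$. \qed

\giu
{\bf Lemma 3.} {\sl There is $\theta=\theta(n)>0$ with the following property. Consider
$$
\dot\phi=\alpha+U(\phi,z,p)\,,\qquad \dot z=-z+V(\phi,z,p)
$$
on $\T^{n-1}\times[-1,1]$, where $p$ ranges over a unit cube, $\alpha\in\R^{n-1}$ is arbitrary, and $\|U\|_{C^{s+2}},\|V\|_{C^{s+2}}\le\theta$. Then $\T^{n-1}\times[-1,1]$ is forward invariant. It contains an invariant graph $z=u(\phi,p)$ with $\|u\|_{C^s}\le C\|V|_{z=0}\|_{C^{s+1}}$, and $e^{t/2}|z-u(\phi,p)|$ does not increase along orbits.}

\nl
{\sl Proof.} Forward invariance is clear. Let $\delta:=\|V|_{z=0}\|_{C^{s+1}}$. As long as the time--$t$ image of $\{z=0\}$ is a graph $z=u_t(\phi,p)$, one has
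$$
\mathcal Du_t=-u_t+V(\phi,u_t,p)\,,\qquad \mathcal D:=\p_t+\big(\alpha+U(\phi,u_t,p)\big)\cdot\p_\phi\,.
$$
Apply a derivative $\p^\beta$ in $(\phi,p)$ with $|\beta|\le s+1$. As long as $\|u_t\|_{C^{s+1}}\le1$,
$$
\mathcal D\,\p^\beta u_t=-\p^\beta u_t+O\big(\theta\|u_t\|_{C^{s+1}}+\delta\big)\,.
$$
Integrating along characteristics gives $\|u_t\|_{C^{s+1}}\le C\delta$ if $\theta$ is small. So the image remains such a graph for all $t\ge0$.

Along any orbit, $\zeta:=z-u_t(\phi,p)$ satisfies $\dot\zeta=-(1+O(\theta))\zeta$. Applied to orbits that start on the graph of $u_{t'}$, this gives $|u_{t+t'}-u_t|\le2e^{-t/2}$. Thus $u_t$ converges uniformly, and by compactness in $C^s$, to an invariant graph $u$. The same computation for $z-u$ proves the last claim. \qed

\giu
{\sl Step 4. Removing degenerate parameters}

\nl
Put $\eta:=\G^{-6}$ and $\eta_1:=C_1\mu|k|^{-n-1}$. The constant $C_1$ is fixed in Step 5, and $\eta_1<1$ if $\G_0$ is large. Define
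$$
D_1:=\big\{w\in Q:\min_\xi(|a|+|a_\xi|)\le2\eta\big\}\,,\qquad
D_2:=\big\{w\in Q:0<\min_\xi|a|\le\eta_1\big\}\,.
$$
If $w\in D_1$, the bound on $a_{\xi\xi}$ shows that $|a(\cdot,w)|\le C\eta$ on an interval of length $\sqrt\eta$. By \eqref{mono} and Fubini's theorem,
$$
\sqrt\eta\,\meas D_1\le\meas\{(\xi,w)\in\T\times Q:|a|\le C\eta\}\le C\eta\,.
$$
Thus $\meas D_1\le C\G^{-3}$. The set $D_2$ is empty unless $Q$ is central. Both $\min_\xi a$ and $\max_\xi a$ increase in the direction $e$ at rate at least $\|k\|/2$, so
$$\meas D_2\le C\eta_1/\|k\|\le C\mu|k|^{-n-2}.$$

\nl
Let $L:=\G^N$, and divide $Q$ into cubes $q$ of side $\varrho:=L^{-3}$. Put into $E_Q$ those contained in $D_1\cup D_2$. In any other cube choose a point $w_0\in q\setminus(D_1\cup D_2)$. Then
\begin{equation}\label{nd}
|a|+|a_\xi|\ge\eta\qquad\text{on }\T\times q\,.
\end{equation}
So the zeros of $a(\cdot,w)$ are simple, and their number is constant on $q$. It suffices to prove the dichotomy of the Proposition outside a subset of $q$ of measure $\G^{-3}\meas q$.

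\nl
We call a quantity {\sl tame} if it is bounded by $\G^b$, with an exponent $b=b(n)$ that does not depend on $N$ or $M$. Constants are absorbed by taking $\G_0$ large. Thus $|k|$, $1/\eta$ and $\|g\|_{C^{s+4}}$ are tame. Only finitely many tame bounds occur below. We let $b$ be the largest of their exponents and fix $N\ge\max\{b,10\}$. The choice of $M$ then gives
\begin{equation}\label{M}
\G^{b-M}\varrho^{-s}\le L^{-5\sigma}.
\end{equation}

\giu
{\sl Step 5. The resonant angle rotates}

\nl
Suppose that $a$ has no zero on $\T\times q$. By \eqref{nd} at a minimum of $|a|$, we have $|a|\ge\eta$ there. Also $|a(\cdot,w_0)|>\eta_1$. Put
$$
\nu:=2\pi\Big(\int_0^{2\pi}\frac{d\xi}a\Big)^{-1},\qquad
\langle\varphi\rangle:=\frac1{2\pi}\int_0^{2\pi}\varphi\,\frac\nu a\,d\xi\,,\qquad
\Omega(w):=\langle Y\rangle\,.
$$
Here $\langle\cdot\rangle$ is a probability average, and $k\cdot\Omega=\langle a\rangle=\nu$. Let $\xi(\psi)$ be the inverse of $\psi=\int_0^\xi\nu/a$, and put
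$$
H(y):=y+\frac1\nu\int_0^{k\cdot y}\big(g(\xi(\psi),w)-\langle g\rangle\big)\,d\psi\,.
$$
The integrand has zero mean and $k\cdot H(y)=\xi(k\cdot y)$. So $H$ is a diffeomorphism of $\T^n$, with Jacobian $a/\nu$. It carries the constant field $\Omega$ to $Y(k\cdot x,w)$.

The ratio $\nu/a$ does not change if $a$ is divided by $a_0:=\max_\xi|a(\xi,w_0)|$. The derivatives of $a/a_0$ are tame. So is $a_0/a$, because $|a|\ge\eta$ and $a$ oscillates by at most $C$ on $\T\times q$. Hence, however large $a$ is, the $(y,w)$--derivatives of $H$ and $(DH)^{-1}$ up to order $s$ are tame, and so are the first two derivatives of $\Omega$. The field of Lemma 1 therefore pulls back to $\Omega(w)+\tilde P$, with $\|\tilde P\|_{C^s}\le\G^{b-M}$.

\nl
We now show that $\p_w\Omega(w_0)$ has a tame inverse. Differentiation gives
\begin{equation}\label{dO}
\p_v\Omega=v+\langle\p_vg\rangle-\Big\langle(g-\langle g\rangle)\frac{\p_va}a\Big\rangle\,,\qquad
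k\cdot\p_v\Omega=\nu\Big\langle\frac{\p_va}a\Big\rangle\,.
\end{equation}
Since $\langle a\rangle\langle1/a\rangle\ge1$, \eqref{mono} gives $k\cdot\p_e\Omega\ge1/2$. So $\Pi:=\{v:k\cdot\p_v\Omega(w_0)=0\}$ is a hyperplane.

Let $v\in\Pi$. By the second formula in \eqref{dO}, $\p_va(\cdot,w_0)$ vanishes somewhere. Its oscillation is at most $C|k|\mu\|v\|$ by \eqref{g}, so $|\p_va|\le C|k|\mu\|v\|$ everywhere. The first formula then gives, at $w_0$,
$$
\|\p_v\Omega-v\|\le C\Big(\mu+\frac{\mu|k|^{-n-1}}{\eta_1}\Big)\|v\|\le\frac12\|v\|\,,
$$
if $C_1$ and then $\G_0$ are large. Thus $\p_w\Omega(w_0)$ maps $\Pi$ onto $k^\perp$, with inverse of norm at most $2$. Since $k\cdot\p_e\Omega\ge1/2$ and $\p_e\Omega$ is tame, the full inverse is tame.

\nl
By \eqref{M}, Lemma 2 applies with $d=n$. Hence $X$ is linearizable outside a subset of $q$ of measure $L^{-1}\meas q$.

\giu
{\sl Step 6. The resonant angle locks}

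\nl
Suppose now that $a(\cdot,w)$ has zeros $\xi_1(w),\dots,\xi_J(w)$. By \eqref{nd} and \eqref{mono}, they have tame derivatives and lie at least $\eta/C$ apart. So $J\le\G^7$, and the strips
$$|k\cdot x-\xi_i(w)|\le\varrho$$
are disjoint. The signs of $a_\xi$ at the zeros alternate. Since $|a_\xi|\ge\eta/2$ wherever $|a|\le\eta/2$, we have $|a|\ge\eta\varrho/2$ off the interiors of the strips. This is much larger than $|k\cdot P|$. So, between two consecutive strips, $k\cdot x$ moves monotonically from the one where $a_\xi>0$ to the one where $a_\xi<0$.

\nl
Complete $k$ to a matrix in $GL(n,\Z)$ with last row $k$ and entries $O(|k|)$. Its inverse is tame. Let $A$ consist of its first $n-1$ rows. In the $i$--th strip put
$$
\phi=Ax\,,\qquad k\cdot x=\xi_i(w)+\varrho z\,,\qquad w=w_0+\varrho p\,,
$$
and divide the field by $\lambda:=-a_\xi(\xi_i(w_0),w_0)$. Here $|\lambda|\ge\eta$, and time is reversed if $\lambda<0$. We obtain the system of Lemma 3, with $\alpha=AY(\xi_i(w_0),w_0)/\lambda$ and
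\begin{align*}
U&=\frac1\lambda A\big[Y(\xi_i(w)+\varrho z,w)-Y(\xi_i(w_0),w_0)+P\big]\,,\\
V&=z\Big[1+\frac1\lambda\int_0^1a_\xi(\xi_i(w)+t\varrho z,w)\,dt\Big]+\frac{k\cdot P}{\lambda\varrho}\,.
\end{align*}
Both have $C^{s+2}$ norm at most $\G^b\varrho+\G^{b-M}/\varrho$, which is less than $\theta$. Moreover $\|V|_{z=0}\|_{C^{s+1}}\le\G^{b-M}/\varrho$. So each strip contains an invariant torus, exponentially attracting if $\lambda>0$ and exponentially repelling if $\lambda<0$. Every other orbit goes from a repelling torus to an attracting one.

\nl
In the original time and parameter, the flow on the $i$--th torus is
$$
\dot\phi=\Omega_i(w)+P_i(\phi,w)\,,\qquad \Omega_i(w):=AY(\xi_i(w),w)\,,
$$
where $P_i=A[g(\xi_i+\varrho u,w)-g(\xi_i,w)+P]$ satisfies $\|P_i\|_{C^s}\le\G^{b-M}\varrho^{-s}$. The first two derivatives of $\Omega_i$ are tame.

Given $y\in k^\perp$, let $v:=(\p_wY)^{-1}y$, evaluated at $(\xi_i(w_0),w_0)$. Then $\|v\|\le2\|y\|$, and $\p_va=k\cdot y=0$ at that point. Hence $\p_v\xi_i(w_0)=0$ and $\p_v\Omega_i(w_0)=Ay$. The restriction $A:k^\perp\to\R^{n-1}$ has a tame inverse, so $\p_w\Omega_i(w_0)$ has a tame right inverse.

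By \eqref{M}, Lemma 2 applies with $d=n-1$. All $J$ tori are linearizable outside a subset of $q$ of measure $JL^{-1}\meas q\le\G^{-3}\meas q$.

\nl
Finally, take an orbit converging to one of these tori, and write $\phi$ in linearizing coordinates. Its velocity differs from a constant by an exponentially decaying term. So the orbit approaches exponentially a single orbit on the torus, and the flow is locked. This proves the Proposition and part {\bf (a)}.

\Giu
We turn to {\bf part (b)}.

\nl
Let $Z_k$ be the set of $w\in RB$ that lie in a cube with $k(Q)=k$ and for which $a(\cdot,w)$ has a zero. By the Proposition,
$$\meas\mathcal L_\e=\e R^{1-n}\sum_k\meas Z_k+O(\e^2)\,.$$
Only central cubes contribute to $Z_k$. By \eqref{mono} and \eqref{g}, each contributes at most $C\sup\osc_\xi a/\|k\|\le C|k|^{-n-2}$. So (C2) gives $R^{1-n}\meas Z_k\le C|k|^{-n-2}$, and by dominated convergence we may treat each $k$ separately.

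Fix $k$ and a power of two $\G_1\ge\max\{\G_0,4|k|\}$ with $K(\G_1)\ge|k|$. The cubes that are not $\G_1$--simple have volume $o(R^{n-1})$ as $R\to\infty$. Any other cube with $|k\cdot w_Q|\le4|k|$ has level at least $\G_1$ and $k(Q)=k$. On such a cube
$$a=k\cdot w+k\cdot F_k(\xi,\e w)+O(|k|/\G_1)\,.$$
Write $w=R\omega'+te$ with $\omega'\in k^\perp$ and $|t|\le C$, so that $\e w=\omega'+O(\e)$. Then $a$ has a zero when $-t\|k\|$ lies in the range of $k\cdot F_k(\cdot,\omega')$, up to an error $O(|k|/\G_1+|k|\e)$ in the endpoints. Therefore
$$
\limsup_{R\to\infty}\Big|R^{1-n}\meas Z_k-\frac1{\|k\|}\int_{B\cap k^\perp}W_k\,d\omega'\Big|\le\frac C{\G_1}\,.
$$
Letting $\G_1\to\infty$ proves (b).

\Giu
Next we prove {\bf part (c)}.

\nl
The ball $B$ contains a positive multiple of a primitive integer vector. After a change of coordinates in $GL(n,\Z)$, we may thus assume that the parameter domain contains a neighbourhood of a point $(0,\dots,0,\beta)$ with $\beta>0$. Take
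$$f=(\sin x_2,\ -\sin x_1-\kappa\cos x_1\cos x_n,\ 0,\dots,0)\,.$$
The rescaled flow has as a factor the system
\begin{equation}\label{ex}
\dot x_1=w_1+\sin x_2\,,\qquad \dot x_2=w_2-\sin x_1-\kappa\cos x_1\cos x_n\,,\qquad \dot x_n=w_n\,.
\end{equation}

For $\kappa=0$, the first two equations, lifted to $\R^2$, have Hamiltonian $w_1x_2-w_2x_1-\cos x_1-\cos x_2$. At $(w_1,w_2)=(0,\frac12)$ the energy of the saddle $(5\pi/6,0)$ exceeds that of the centre $(\pi/6,0)$ by $\sqrt3-\pi/3<2$. So the saddle has a homoclinic loop around the centre. By conservation of energy, the loop persists for $(w_1,w_2)$ in a small open disc $\Delta$. Let $\Sigma$ be a segment transverse to these loops.

For small $\kappa$, the saddle continues to a hyperbolic periodic orbit in $\R^2\times\T$. Its stable and unstable manifolds follow the loop and first meet $\Sigma\times\T$ along two graphs over $x_n$. The required smallness of $\kappa$ does not depend on $w_n$, because the perturbation is small in $C^2$ in $(x_1,x_2)$ uniformly in time. The signed distance $S(x_n;w,\kappa)$ between the graphs is real--analytic for $w=(w_1,w_2,w_n)\in\Delta\times(1,\infty)$.

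By the Poincar\'e--Melnikov formula, $\p_\kappa S|_{\kappa=0}$ is a nonzero multiple of
$$
\int_\R\frac d{dt}\big(\sin x_1(t)\big)\cos(x_n+w_nt)\,dt\,,
$$
where $x_1(t)$ is taken along the loop. The first factor decays exponentially and is not identically zero. Its Fourier transform is therefore analytic, and nonzero at some $w_n>1$. So we can fix a small $\kappa$ for which $S$ is not identically zero. By analyticity, $S(\cdot\,;w,\kappa)\not\equiv0$ for almost every $w\in\Delta\times(1,\infty)$.

For such $w$, the function $S$ takes both signs. Indeed, the two pieces of invariant manifold and the part of $\Sigma\times\T$ between the graphs form a closed surface in $\R^2\times\T$. The field \eqref{ex} is divergence--free, so its flux through this surface is zero. The invariant pieces carry no flux, and the field is transverse to $\Sigma\times\T$. Hence $S$ has zero mean with respect to a positive density.

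The return map to $\{x_n=0\}$ thus has a homoclinic point with a topological crossing. By Burns and Weiss \cite{BW}, a surface diffeomorphism with such a point has positive topological entropy. So $h_{\rm top}>0$ for almost every $\omega$ with $(\omega_1,\omega_2)\in\e\Delta$ and $(\omega_3,\dots,\omega_n)$ near $(0,\dots,0,\beta)$. This set has measure at least $c\,\e^2$.

\Giu
We conclude with {\bf part (d)}.

\nl
We use three known facts.
\begin{itemize}
\item Topological entropy is upper semicontinuous on the $C^\infty$ diffeomorphisms of a compact manifold \cite{Y,N}.
\item A flow on a compact manifold of dimension at most two has zero entropy \cite{Yo}.
\item An extension by translations of a torus has the same entropy as its base \cite{Bo}.
\end{itemize}
We claim that there is $m=m(f,h,B)$ such that $h_{\rm top}\ge h\e$ forces the existence of three independent integer vectors $l$ with $|l|\le m$ and $|l\cdot\omega|\le m\e$. The bound $O(\e^3)$ follows at once.

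Suppose not. Take counterexamples $(\e_j,\omega_j)$ for $m=j$, and put $w_j:=\omega_j/\e_j$. Along a subsequence, $\omega_j\to\omega_*$ and each $l\cdot w_j$ converges in $[-\infty,\infty]$. The vectors $l$ with a finite limit form a primitive lattice of rank $d\le2$. After a change of coordinates in $GL(n,\Z)$, this lattice is $\Z^d\times\{0\}$. Write accordingly $x=(\xi,\phi)$ and $w_j=(\delta_j,w_j')$. Then $\delta_j\to\delta$, and $|l'\cdot w_j'|\to\infty$ for every nonzero $l'\in\Z^{n-d}$.

In the frame rotating with velocity $(0,w_j')$, the rescaled field is
$$V_j(t,\xi,\phi)=(\delta_j,0)+f(\xi,\phi+tw_j',\omega_j)\,.$$
Each of its space derivatives is bounded uniformly in $j$ and $t$. By Fourier expansion, $\int_0^tV_j\to tV$ uniformly for $0\le t\le1$, where $V(\xi)$ is $(\delta,0)$ plus the $\phi$--average of $f(\xi,\phi,\omega_*)$. So the time--one maps converge to that of $V$ uniformly, and hence in $C^\infty$.

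We may also assume that $w_j'$ converges modulo $2\pi$. Then the time--one maps of $w_j+f(\cdot,\omega_j)$ converge in $C^\infty$ to an extension by translations of the time--one map of a flow on $\T^d$. The limit has zero entropy, while each of these maps has entropy at least $h$. This contradicts upper semicontinuity and proves the claim.

\nl
For the last assertion let $n\ge4$, and choose coordinates as in part (c). Let $F$ be a smooth field on $\T^3$ with a nontrivial Axiom A attractor \cite{NRT}, and take $f=(F(x_1,x_2,x_3),0,\dots,0)$. For $\delta$ in a small ball of $\R^3$, the field $\delta+F$ still has such an attractor, with entropy at least some $h>0$. If $(\omega_1,\omega_2,\omega_3)=\e\delta$, the flow \eqref{X} is the product of the flow of $\e(\delta+F)$ with a linear flow on $\T^{n-3}$. It has entropy at least $h\e$ on the product of the attractor with $\T^{n-3}$. These frequencies fill a subset of $B$ of measure at least $c\,\e^3$. \qed

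\small
\begin{thebibliography}{BGKM}

\bibitem[A]{A} V.I. Arnold, Small denominators I. Mappings of the circumference onto itself, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 21--86.

\bibitem[AKN]{AKN} V.I. Arnold, V.V. Kozlov, A.I. Neishtadt, {\sl Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.

\bibitem[BGKM]{BGKM} C. Baesens, J. Guckenheimer, S. Kim, R.S. MacKay, Three coupled oscillators: mode--locking, global bifurcations and toroidal chaos, Physica D 49 (1991), 387--475.

\bibitem[BC1]{BC1} L. Biasco, L. Chierchia, On the measure of Lagrangian invariant tori in nearly--integrable mechanical systems, arXiv:1503.08145.

\bibitem[BC2]{BC2} L. Biasco, L. Chierchia, Singular KAM theory, arXiv:2309.17041.

\bibitem[Bo]{Bo} R. Bowen, Entropy for group endomorphisms and homogeneous spaces, Trans. Amer. Math. Soc. 153 (1971), 401--414.

\bibitem[BHS]{BHS} H.W. Broer, G.B. Huitema, M.B. Sevryuk, {\sl Quasi--Periodic Motions in Families of Dynamical Systems}, Lecture Notes in Math. 1645, Springer, 1996.

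\bibitem[BW]{BW} K. Burns, H. Weiss, A geometric criterion for positive topological entropy, Comm. Math. Phys. 172 (1995), 95--118.

\bibitem[F]{F} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, Indiana Univ. Math. J. 21 (1971), 193--226.

\bibitem[G]{G} O.G. Galkin, Resonance regions for Mathieu type dynamical systems on a torus, Physica D 39 (1989), 287--298.

\bibitem[GOY]{GOY} C. Grebogi, E. Ott, J.A. Yorke, Attractors on an $N$--torus: quasiperiodicity versus chaos, Physica D 15 (1985), 354--373.

\bibitem[M]{M} J. Moser, A rapidly convergent iteration method and non--linear differential equations II, Ann. Scuola Norm. Sup. Pisa 20 (1966), 499--535.

\bibitem[N]{N} S. Newhouse, Continuity properties of entropy, Ann. of Math. 129 (1989), 215--235.

\bibitem[NRT]{NRT} S. Newhouse, D. Ruelle, F. Takens, Occurrence of strange Axiom A attractors near quasi periodic flows on $T^m$, $m\ge3$, Comm. Math. Phys. 64 (1978), 35--40.

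\bibitem[P]{P} J. P\"oschel, Integrability of Hamiltonian systems on Cantor sets, Comm. Pure Appl. Math. 35 (1982), 653--696.

\bibitem[RT]{RT} D. Ruelle, F. Takens, On the nature of turbulence, Comm. Math. Phys. 20 (1971), 167--192.

\bibitem[SM]{SM} E. Sander, J.D. Meiss, Proportions of incommensurate, resonant, and chaotic orbits for torus maps, arXiv:2407.12039.

\bibitem[YK]{YK} J.F. Yamagishi, K. Kaneko, Chaos on a high--dimensional torus, arXiv:1908.06617.

\bibitem[Y]{Y} Y. Yomdin, Volume growth and entropy, Israel J. Math. 57 (1987), 285--300.

\bibitem[Yo]{Yo} L.-S. Young, Entropy of continuous flows on compact 2--manifolds, Topology 16 (1977), 469--471.

\end{thebibliography}
\end{document}
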